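# The tetrahedral symbol as a fourfold convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkatesh and Wang proved that the tetrahedral (or $6j$) symbol of six principal series of $\mathrm{PGL}_2$ over a local field has $W(\mathsf D_6)$-symmetry. With computer assistance, they identified its unramified values with the character of the cone of pure spinors of $\mathrm{Spin}_{12}$. We prove both theorems by hand, starting from the definition. The proof also corrects a constant in the second theorem.

## 1. Introduction

The tetrahedral symbol of [VW] is a number, defined up to sign, attached to six representations placed on the edges of a tetrahedron. Its definition displays only the symmetries of the tetrahedron. For principal series, however, it is governed by the group $\mathrm{Spin}_{12}$.

### 1.1. What this paper does, and why

**1.1.1. What?** We reprove the unramified evaluation [VW, Theorem 5.2.1] and the Weyl symmetry [VW, Theorem 5.1.1], the latter over every local field and with its signs. Both follow from one convolution of four functions on $F^\times$.

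**1.1.2. Why?** In [VW], the unramified evaluation uses the triple product formula, a sum over configurations in the Bruhat–Tits tree, and computer calculations that remove spurious poles and compare residues. The Weyl symmetry has a separate proof. Four observations shorten this route.

- Pairing the parameters with their inverses computes the square of the symbol directly. No intertwining operator needs to be normalized, and no Fourier transform on $F^6$ is needed.
- Convergence follows from Young's inequality.
- The Mellin transform has a visible $\mathfrak S_4\times\mathfrak S_4$-symmetry, which together with the tetrahedral group generates $W(\mathsf D_6)$.
- In the unramified case the Mellin integral is a polynomial plus four products. Its partial fraction expansion *in the variable $q^{-1/2}$* gives Weyl's character formula.

**1.1.3. Connection to existing work.** The edge integral, its convolution structure and its Mellin transform are due to Venkatesh and Wang [VW, §§6.3, 7.3, 14.3]. They suggest in §7.3 that the Mellin formula might give another proof of the unramified evaluation, and we carry out that suggestion. Integration over the open orbit, reading a sign from the Mellin transform, and comparison with Weyl's formula also occur in their proofs. We assume none of their lemmas.

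For $F=\mathbb C$, Mellin–Barnes formulas go back to Ismagilov [Is] and Derkachov–Spiridonov [DS], and Regge symmetry is treated in [AS]. Generating a large group from visible symmetries of Barnes integrals is an old method; see [FGS].

### 1.2. A summary of the paper

After recalling $\gamma$-factors in §2, we set up notation in §§3–4 and state the theorems in §5. The convolution appears in §6, the symmetry in §7, and the spinor cone in §8. The unramified evaluation does not use §7.2.

## 2. Review of $\gamma$-factors

Let $F$ be a local field with normalized absolute value. Take the additive character and self-dual measure $du$ of [VW, §2.1]. For $F$ nonarchimedean, with integers $\mathcal O$, uniformizer $\varpi$ and residue cardinality $q$, the additive character is unramified and $\mathcal O$ has volume $1$.

Characters are unitary. The group $\widehat{F^\times}$ carries the measure dual to $d^\times u=du/|u|$.

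We use three classical facts about Tate's factors. The first is
$$\gamma(\tfrac12,\mu)\,\gamma(\tfrac12,\mu^{-1})=\mu(-1).\tag{2.1}$$
The second is the beta integral of Gelfand and Graev [GGP, Ch. 2], [ST]. For characters $\alpha,\beta$ and $r,s>0$ with $r+s<1$,
$$\int_F\alpha(u)\beta(1-u)\,|u|^{r-1}|1-u|^{s-1}\,du=\frac{\gamma(r+s,\alpha\beta)}{\gamma(r,\alpha)\gamma(s,\beta)}.\tag{2.2}$$
Third, if $F$ is nonarchimedean, $\alpha$ is unramified and $\mu$ has conductor exponent $n\ge1$, then [Ta, §3]
$$\gamma(s,\alpha)=\frac{1-\alpha(\varpi)q^{-s}}{1-\alpha(\varpi)^{-1}q^{s-1}},\qquad \gamma(s,\alpha\mu)=\bigl(\alpha(\varpi)q^{-s}\bigr)^n\gamma(0,\mu).\tag{2.3}$$

# Part 1. Definitions and statements

## 3. Definition of the symbol

Put $\mathcal R=\mathrm{PGL}_2(F)$. It acts simply transitively on triples of distinct points of $\mathbb P^1$. The density
$$|(z_1\wedge z_2)(z_2\wedge z_3)(z_3\wedge z_1)|^{-1},$$
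where $\wedge$ is the determinant on $F^2$, therefore defines a Haar measure $d^{\mathbb P}g$. The measure used in [VW] is $dg=\nu^{-1}d^{\mathbb P}g$. Here $\nu=1$ for archimedean $F$. Otherwise $\nu=1-q^{-2}$, so that $\mathrm{PGL}_2(\mathcal O)$ has volume $1$.

The principal series $\pi_\mu$ consists of the smooth functions on $F^2-\{0\}$ with $f(xz)=\mu^2(x)|x|^{-1}f(z)$. The action is
$$(gf)(z)=\mu^{-1}(\det g)\,|\det g|^{1/2}f(zg).$$
Integration over $\mathbb P^1$ identifies $\pi_{\mu^{-1}}$ with the contragredient of $\pi_\mu$.

Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$ when these letters denote vertices. Let $\mathcal X$ be the set of families of characters $\chi=(\chi_{ij})_{i\ne j}$ with $\chi_{ij}\chi_{ji}=1$. For $i<j$ fix a nonzero invariant symmetric bilinear form on $\pi_{\chi_{ij}}$. These forms give
$$\Pi=\bigotimes_{i<j}\pi_{\chi_{ij}}\otimes\pi_{\chi_{ij}}$$
a bilinear form $(\ ,\ )$ and a contraction $\Lambda^D:\Pi\to\mathbb C$. The group $H=\mathcal R^4$ acts on $\Pi$, through $(g_i,g_j)$ on the factor $ij$. The *tetrahedral symbol* $\{\chi\}$ is defined up to sign by
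$$\Lambda^H(v)\Lambda^H(v')=\int_H(hv,v')\,dh,\qquad \int_{\mathcal R\backslash H}\Lambda^D(hv)\,dh=\{\chi\}\,\Lambda^H(v).\tag{3.1}$$
Multiplying the Haar measure of $\mathcal R$ by $c$ multiplies $\{\chi\}$ by $c^3/c^2=c$.

## 4. $\mathsf D_6$ and the tetrahedron

### 4.1. Weights

Let $e_{ij}$ ($i<j$) be a basis of a real vector space, and put $e_{ji}=-e_{ij}$. Take as orthonormal coordinate vectors
$$\epsilon_1,\epsilon_2=e_{12}\pm e_{34},\qquad \epsilon_3,\epsilon_4=e_{13}\pm e_{24},\qquad \epsilon_5,\epsilon_6=e_{14}\pm e_{23}.$$
The lattice $\mathsf D_6$ consists of the integer vectors with even coordinate sum. Its dual $\mathsf D_6^*=\mathbb Z^6\cup(\mathbb Z+\frac12)^6$ is the weight lattice of $\mathrm{Spin}_{12}$. The set
$$\Sigma=\{\pm e_{ij}\pm e_{ik}\pm e_{il}\}$$
consists of the $32$ vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. These are the weights of a half-spin representation $S$. Put
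$$\theta_i=e_{ij}+e_{ik}+e_{il},\qquad \lambda_i^l=e_{ij}+e_{ik}-e_{il}.$$
These sixteen vectors form $\Sigma^+$, and $\Sigma^-=-\Sigma^+$. Note that $\sum_l\lambda_i^l=\theta_i$ and $\sum_i\theta_i=0$.

The Weyl group $W=W(\mathsf D_6)$ contains:

- the *tetrahedral symmetries*, which permute the vertices;
- the *flips* $s_{ij}$, which negate $e_{ij}$ and fix the other edges;
- three *Regge symmetries*. Each fixes two opposite edges among $e_{12},e_{23},e_{31},e_{14},e_{24},e_{34}$, and sends each remaining $e$ to $m-e$, where $2m$ is the sum of the remaining four.

Restriction from $\bigoplus\mathbb Ze_{ij}$ gives a map
$$\mathcal X\longrightarrow\mathcal Y:=\mathrm{Hom}(\mathsf D_6^*,\widehat{F^\times})=\mathsf D_6\otimes\widehat{F^\times}.$$
Write $\chi^\lambda$ for the value of $\chi\in\mathcal Y$ at $\lambda$, and $\chi_i^l$ for its value at $\lambda_i^l$. For a weight $\lambda$ and a set of weights $X$, define functions on $\mathcal Y$ by
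$$[\lambda]=\chi^\lambda(-1),\qquad \gamma(X)=\prod_{\lambda\in X}\gamma(\tfrac12,\chi^\lambda),\qquad L(X)=\prod_{\lambda\in X}L(\tfrac12,\chi^\lambda).$$
By (2.1), $\gamma(X)\gamma(-X)=[\sum X]$. We let $W$ act on functions by $(wf)(\chi)=f(w^{-1}\chi)$, so that $w\gamma(X)=\gamma(wX)$.

### 4.2. Two quadruples

Let $W'=W(\mathsf D_3)\times W(\mathsf D_3)$ act on the first three and the last three coordinates. This is $\mathfrak S_4\times\mathfrak S_4$, permuting independently the half-spin weights
$$a_1,a_2=\pm e_{12}-\tfrac12\epsilon_3,\qquad a_3,a_4=\pm e_{34}+\tfrac12\epsilon_3$$
and
$$b_1,b_4=\mp e_{14}+\tfrac12\epsilon_4,\qquad b_2,b_3=\mp e_{23}-\tfrac12\epsilon_4.$$
Each quadruple has sum zero. Put $c_i=a_i-b_i$ and $C=\{c_1,\dots,c_4\}$. The matrix with $(i,j)$ entry $b_i-a_j$ for $i\ne j$, and with diagonal entries $c_i$, is
$$\begin{pmatrix}\lambda_1^3&\lambda_1^4&\theta_4&\lambda_4^3\\ \lambda_2^3&\lambda_2^4&\lambda_3^4&\theta_3\\ \theta_2&\lambda_2^1&\lambda_3^1&\lambda_3^2\\ \lambda_1^2&\theta_1&\lambda_4^1&\lambda_4^2\end{pmatrix}.\tag{4.1}$$
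Its entries are exactly $\Sigma^+$. In particular $\Sigma=\{\pm(a_j-b_i)\}$.

Let $r$ be the Regge symmetry fixing $e_{12}$ and $e_{34}$. Since $b_3-b_1=e_{23}+e_{31}+e_{14}+e_{24}$, we have in $W'$
$$s_{12}=(a_1a_2),\qquad s_{34}=(a_3a_4),\qquad -r=(a_1a_2)(a_3a_4)(b_1b_3).\tag{4.2}$$

**Lemma 4.2.1.** *The tetrahedral symmetries generate $W$ together with $W'$. They also generate $W$ together with the flips and $r$.*

*Proof.* The group $W'$ contains every simple reflection except the one in $\epsilon_3-\epsilon_4$. That one is $s_{24}$, a tetrahedral conjugate of $s_{12}$.

The flips are the reflections in $\epsilon_1\pm\epsilon_2$, $\epsilon_3\pm\epsilon_4$, $\epsilon_5\pm\epsilon_6$. By (4.2), adjoining $r$ gives the reflection in $\epsilon_5-\epsilon_4$, and conjugating by $(123)$ gives the one in $\epsilon_1-\epsilon_4$. These reflections generate $W$. ∎

## 5. The main theorems

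### 5.1. Weyl symmetry

Put $N(w)=\Sigma^+\cap w\Sigma^-$.

**Theorem 5.1.1** (Venkatesh–Wang).

1. *The square $\{\chi\}^2$ depends only on the $\chi^\lambda$ with $\lambda\in\Sigma$, and is the pullback of a $W$-invariant function on $\mathcal Y$.*
2. *There is a function $I$ on $\mathcal Y$, depending only on the $\chi_i^l$ and extending meromorphically to quasi-characters, such that $I^2=\{\chi\}^2\gamma(\Sigma^-)$ on $\mathcal X$ and*
$$wI=\iota(w)\,\gamma(N(w))\,I\qquad(w\in W).$$
*Here $\iota(w)$ takes values $\pm1$, and $w\mapsto\iota(w)\gamma(N(w))$ is a $1$-cocycle. It is determined by $\iota(w)=1$ for tetrahedral and Regge symmetries, and $\iota(s_{ij})=[e_{ik}+e_{il}+e_{jk}+e_{jl}]$.*

### 5.2. The unramified evaluation

Let $P\subset S$ be the cone of pure spinors, that is, the closure of the orbit of a highest weight vector. For $F$ nonarchimedean and $\chi$ unramified, define $\sigma$ in the maximal torus of $\mathrm{Spin}_{12}$ by $\sigma^\lambda=\chi^\lambda(\varpi)$.

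**Theorem 5.2.1** (Venkatesh–Wang). *For unramified $\chi\in\mathcal X$ we have, up to sign,*
$$\{\chi\}=\frac{(1-q^{-2})^{-1}}{\sqrt{L(\Sigma)}}\sum_{n\ge0}q^{-n/2}\,\mathrm{Tr}\bigl(\sigma,\mathbb C[P]_n\bigr).$$

**Remark 5.2.2.** The constant printed in [VW] is $(1-q^{-2})^3$. The discrepancy comes from the proof of their Proposition 6.2.1, where the value of $\Lambda^H$ on the spherical vector $v$ is given a factor $(1-q^{-2})^{-8}$. By Ichino's unramified computation [Ic], each of the four vertices contributes $(1-q^{-2})^{-2}$ to $\Lambda^H(v)^2$. The factor should therefore be $(1-q^{-2})^{-4}$. The identity verified in [VW, §13], which has exponent $5$, then gives $4-5=-1$ in place of $8-5=3$. Our proof is independent of this comparison.

# Part 2. Proofs

## 6. The edge integral

In this section $\mathcal R$ and $H$ carry the measure $d^{\mathbb P}g$.

### 6.1. Definition

Let $\Omega\subset(\mathbb P^1)^{12}$ be the set of $(z_{ij})_{i\ne j}$ such that $z_{ij},z_{ik},z_{il}$ are distinct for each $i$. The group $H$ acts simply transitively on $\Omega$ by $z_{ij}\mapsto z_{ij}g_i$. For $\chi\in\mathcal Y$ put, in homogeneous coordinates,
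$$K_\chi(z)=\prod_{(i,j,k,l)\text{ even}}\chi_i^l(z_{ij}\wedge z_{ik})\,|z_{ij}\wedge z_{ik}|^{-1/2},$$
the product being over the twelve even permutations.

This is homogeneous of degree $\chi^{2e_{ij}}|\cdot|^{-1}$ in $z_{ij}$. A matrix $g$ acting at vertex $i$ multiplies it by $\chi^{\theta_i}(\det g)|\det g|^{-3/2}$. Its restriction to $\Delta=\{z\in\Omega:z_{ij}=z_{ji}\}$ is therefore an $\mathcal R$-invariant density, and we define
$$E(\chi)=\int_{\Delta/\mathcal R}K_\chi.$$

The function $E$ is invariant under tetrahedral symmetries. An even permutation only relabels the variables. An odd one also reverses all twelve wedges, which contributes $[\sum\lambda_i^l]=1$.

### 6.2. The convolution

Put $\alpha_i=\chi^{a_i-b_1}$ and $\beta_i=\chi^{b_i-b_1}$.

**Proposition 6.2.1.** *The integral $E$ converges absolutely, and*
$$E=\frac{[c_2+c_4]}{\gamma(C)}\,M,\qquad M=\int_{\widehat{F^\times}}\prod_{i=1}^4\frac{\gamma(\frac34,\alpha_i\mu)}{\gamma(\frac14,\beta_i\mu)}\,d\mu.\tag{6.1}$$
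*The integral $M$ converges absolutely and is $W'$-invariant.*

*Proof.* Read indices modulo $4$. Off a null set, each $\mathcal R$-orbit in $\Delta$ has a unique point with
$$z_{13}=(0,1),\qquad z_{24}=(1,0),\qquad z_{i,i+1}=(y_i,1),\qquad y_4=1.$$
The density defining $d^{\mathbb P}g$ equals $1$ at $(z_{13},z_{24},z_{41})$, so the quotient measure is $dy_1dy_2dy_3$. The characters at vertices $1,2,3,4$ contribute, respectively,
$$\chi_1^4(y_1)\chi_1^2(-y_4)\chi_1^3(y_4-y_1),\qquad \chi_2^3(-1)\chi_2^4(y_2-y_1),$$
$$\chi_3^2(y_3)\chi_3^4(-y_2)\chi_3^1(y_2-y_3),\qquad \chi_4^1(-1)\chi_4^2(y_4-y_3).$$
By (4.1), $\lambda_1^2+\lambda_2^3+\lambda_3^4+\lambda_4^1=2(b_2+b_4-a_1-a_3)$, so the four explicit minus signs cancel. The integrand is thus
$$[c_2+c_4]\prod_i\chi^{b_i-a_{i+1}}(y_i)\,\chi^{c_i}(y_{i-1}-y_i)\,|y_i(y_{i-1}-y_i)|^{-1/2}.\tag{6.2}$$
Substitute $u_i=y_i/y_{i-1}$, so that $u_1u_2u_3u_4=1$. We obtain a convolution on $F^\times$:
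$$E=[c_2+c_4]\,(k_1*k_2*k_3*k_4)(1),\qquad k_i(u)=\beta_i(u)\chi^{c_i}(1-u)\frac{|u|^{1/4}}{|1-u|^{1/2}}.\tag{6.3}$$

Each $k_i$ lies in $L^p(F^\times)$ for $1\le p<2$. Young's inequality gives $L^{4/3}*L^{4/3}\subset L^2$, so $|k_1|*|k_2|$ and $|k_3|*|k_4|$ lie in $L^1\cap L^2$. Absolute convergence follows from Cauchy–Schwarz. By (2.2),
$$\int_{F^\times} k_i(u)\mu(u)\,d^\times u=\frac{\gamma(\frac34,\alpha_i\mu)}{\gamma(\frac14,\beta_i\mu)\,\gamma(\frac12,\chi^{c_i})}.$$
Plancherel's formula for $k_1*k_2$ and $k_3*k_4$ now gives (6.1), with absolute convergence.

Finally, $W'$ permutes the $\alpha_i$ and the $\beta_i$ up to a common twist, which is absorbed by translating $\mu$. ∎

### 6.3. The square of the symbol

**Proposition 6.3.1.** *For $\chi\in\mathcal X$ we have $\nu^2\{\chi\}^2=E(\chi)E(\chi^{-1})$.*

*Proof.* Put $\Pi_\chi=\bigotimes_{i\ne j}\pi_{\chi_{ij}}$. For $i<j$, the chosen form is $(x,y)=\int_{\mathbb P^1}x\cdot Jy$ for some isomorphism $J:\pi_{\chi_{ij}}\to\pi_{\chi_{ji}}$. Given $v,v'\in\Pi$, apply $1\otimes J$ on every edge of $v$ to get $f\in\Pi_\chi$. Apply $J\otimes1$ on every edge of $v'$ to get $f'\in\Pi_{\chi^{-1}}$. Because the forms are symmetric,
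$$\Lambda^D(v)=\int_\Delta f,\qquad \Lambda^D(v')=\int_\Delta f',\qquad (v,v')=\int_\Omega ff'.$$

By §6.1, $K_\chi$ has the homogeneity of a vector of $\Pi_\chi$ and is $H$-invariant. So $f=\phi K_\chi$ and $f'=\phi'K_{\chi^{-1}}$, where $\phi,\phi'$ are functions on $\Omega$ on which $H$ acts by translation.

The density $K_\chi K_{\chi^{-1}}$ is the Haar measure on $\Omega\simeq H$. Both $\phi$ and $\phi'$ are integrable for it, since $(\mathbb P^1)^{12}$ is compact and $|xy(x-y)|^{-1/2}$ is locally integrable on $F^2$. Call their integrals $T$ and $T'$. Fubini's theorem gives
$$\int_H(hv,v')\,dh=\int_\Omega\phi'(z)\,K_\chi K_{\chi^{-1}}\int_H\phi(zh)\,dh=TT'.$$
Likewise, since $E$ converges absolutely,
$$\int_{\mathcal R\backslash H}\Lambda^D(hv)\,dh=\int_{\mathcal R\backslash H}\int_\Delta\phi(zh)K_\chi(z)\,dh=\int_{\Delta/\mathcal R}K_\chi(z)\int_H\phi(zh)\,dh=E(\chi)\,T.$$
For $v'$ the same integral is $E(\chi^{-1})T'$.

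The symbol for the measure $d^{\mathbb P}g$ is $\nu\{\chi\}$. Hence (3.1) gives $E(\chi)E(\chi^{-1})TT'=\nu^2\{\chi\}^2TT'$. Bump functions $f,f'$ near a point of $\Omega$ have $TT'\ne0$. ∎

## 7. Weyl symmetry: proof of Theorem 5.1.1

### 7.1. The functional equations

Say that $w\in W$ *has sign* $\ell\in\mathsf D_6^*/2\mathsf D_6^*$ if, for every local field,
$$wE=[\ell]\,\gamma(N(w))\,E.$$

**Proposition 7.1.1.** *Every $w\in W$ has a sign. The tetrahedral symmetries, the Regge symmetries and $-1$ have sign $0$. The flip $s_{12}$ has sign $e_{13}-e_{14}+e_{23}-e_{24}$.*

*Proof.* A tetrahedral symmetry $\tau$ preserves $E$ and $\Sigma^+$, so it has sign $0$. For the same reason, if $w$ has sign $\ell$ then $\tau w\tau^{-1}$ has sign $\tau\ell$.

For $w\in W'$, (4.1) shows that $N(w)=(C\setminus wC)\sqcup-(wC\setminus C)$. By (6.1) and (2.1), $w$ has sign
$$w(c_2+c_4)-(c_2+c_4)+\sum(wC\setminus C).\tag{7.1}$$

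For any $w,w'$, put $X=N(w)\setminus N(ww')$. Then $N(w)\sqcup wN(w')=N(ww')\sqcup X\sqcup(-X)$. So if $w,w'$ have signs $\ell,\ell'$, then $ww'$ has sign
$$\ell+w\ell'+\sum X.\tag{7.2}$$
By Lemma 4.2.1, every element has a sign.

Now use (4.2). For $s_{12}$, (7.1) is congruent to $b_1-b_2=e_{13}-e_{14}+e_{23}-e_{24}$. For $w=s_{12}s_{34}$ and for $w=-r$, the set $wC$ is disjoint from $C$ and has sum zero. In both cases (7.1) is $a_1-a_2+a_3-a_4=2\epsilon_1\equiv0$.

Thus the three conjugates $w_1=s_{12}s_{34}$, $w_2=s_{13}s_{24}$, $w_3=s_{14}s_{23}$ have sign $0$. At a given vertex, let $x,y,z$ be the outgoing edge vectors negated by $w_1,w_2,w_3$. The vertex contributes $x\pm(y-z)$ to $N(w_1)$ and $x+y\pm z$ to $N(w_1w_2)$. Hence $N(w_1)\setminus N(w_1w_2)$ consists of the four vectors $x-y+z$, whose sum is zero, and $w_1w_2$ has sign $0$. Since $N(-1)=\Sigma^+$, (7.2) shows that $-1=(w_1w_2)w_3$ has sign $0$.

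Finally, for every $w$,
$$2\sum N(w)=\sum\Sigma^+-\sum w\Sigma^+=0.\tag{7.3}$$
Apply (7.2) to $r=(-r)(-1)$, where $X=N(-r)$. It follows that $r$ has sign $0$. The other Regge symmetries are conjugate to $r$ under powers of $(123)$. ∎

Taking $w=-1$ and using Proposition 6.3.1, we obtain
$$E(\chi^{-1})=\gamma(\Sigma^+)E(\chi),\qquad \nu^2\{\chi\}^2=\gamma(\Sigma^+)E(\chi)^2.\tag{7.4}$$
The set $w\Sigma^+$ is $\Sigma^+$ with $N(w)$ negated, so (7.3) gives $\gamma(w\Sigma^+)\gamma(N(w))^2=\gamma(\Sigma^+)$. Therefore $\gamma(\Sigma^+)E^2$ is $W$-invariant on $\mathcal Y$. This proves part (1).

### 7.2. The proof of part (2)

**7.2.1. Continuation.** The integrand (6.2) is a product of quasi-characters of eight linear forms on $\mathbb P^3$. Blowing up the intersection points and then the intersection lines of these planes gives a divisor with normal crossings, in any characteristic. A partition of unity reduces $E$ to Tate's local integrals in three variables, which continue meromorphically. This is the standard argument of [Ig].

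**7.2.2. The cocycle.** By the derivation of (7.2), the multipliers $[\ell]\gamma(N(w))$ form a cocycle provided that each $w$ has only one sign. If some $w$ had two, then for $F=\mathbb R$ the function $E$ would vanish on a whole component of $\mathcal Y$.

By (6.3), on such a component $E$ is the Fourier transform of the image of a nonzero integrable density under
$$u\longmapsto\sum_i\bigl(b_i\log|u_i|+c_i\log|1-u_i|\bigr)\in\mathbb R^6.$$
The image point determines every $|u_i|$ and every ratio $|1-u_i|/|1-u_j|$, so the map is injective off a null set. The image measure is therefore nonzero, and so is its Fourier transform.

**7.2.3. The choice of $I$.** On $\mathcal X$, the function $\nu^{-1}E$ already has the stated signs. To match them on all of $\mathcal Y$ we multiply by an elementary sign.

Given $\chi$, define $\delta\in\mathsf D_6/2\mathsf D_6$ by $[\lambda]=(-1)^{\lambda\cdot\delta}$ for all $\lambda$. Put
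$$\kappa=e_{12}+e_{23}+e_{31}+e_{14}+e_{24}+e_{34}=\epsilon_1-\epsilon_4+\epsilon_5,$$
$$\eta=(-1)^{\kappa\cdot\delta+\delta\cdot\delta/2},\qquad I=\nu^{-1}\eta E.$$
Then $I^2=\{\chi\}^2\gamma(\Sigma^-)$ by (7.4).

The $\lambda_i^l$ span a sublattice of index two in $\mathsf D_6^*$, and the $\chi_i^l$ determine $\delta$ up to adding $\delta_0=(1,1,1,1,1,-1)$. Adding $\delta_0$ changes the exponent of $\eta$ by the even number $1+\delta\cdot\delta_0+3$. So $I$ depends only on the $\chi_i^l$.

We have $w\eta=[w\kappa-\kappa]\eta$. The Regge symmetries and $(123)$ fix $\kappa$, while $(34)$ changes it by $-2(e_{31}+e_{14}+e_{34})\in2\mathsf D_6^*$. So the tetrahedral and Regge signs remain trivial. The sign of $s_{12}$ becomes
$$-2e_{12}+e_{13}-e_{14}+e_{23}-e_{24}\equiv e_{13}+e_{14}+e_{23}+e_{24},$$
since $e_{12}+e_{14}+e_{24}\in\mathsf D_6^*$. Conjugation gives the other flips, and Lemma 4.2.1 shows that these values determine the cocycle. ∎

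## 8. The unramified case: proof of Theorem 5.2.1

Let $\chi$ be unramified. Put
$$t=q^{-1/2},\qquad Z=L(\Sigma^-)\,E(\chi).$$
Here $\gamma(\Sigma^+)=L(\Sigma^-)/L(\Sigma^+)$, so (7.4) becomes
$$Z(\chi^{-1})=Z(\chi),\qquad \nu^2\{\chi\}^2=Z^2/L(\Sigma).\tag{8.1}$$
It remains to prove that $Z=\sum_nt^n\,\mathrm{Tr}(\sigma,\mathbb C[P]_n)$. Both sides are continuous in $\sigma$ by dominated convergence. We may therefore assume that the $32$ numbers $\sigma^\lambda$, $\lambda\in\Sigma$, are distinct.

### 8.1. The Mellin integral

Put $A_j=\alpha_j(\varpi)$ and $B_i=\beta_i(\varpi)$. Thus $A_j/B_i=\sigma^{a_j-b_i}$ and $\prod A_j=\prod B_i$. From now on the indices $i,j,k,l$ range independently over $1,\dots,4$.

**Lemma 8.1.1.** *We have*
$$Z=\frac1{\prod_{k,l}(1-tA_l/B_k)}\left(t^2+t^4+\sum_i\ \prod_{k\ne i}\frac{1-t^2B_i/B_k}{1-B_k/B_i}\ \prod_l\frac{1-tA_l/B_i}{1-tB_i/A_l}\right).\tag{8.2}$$

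*Proof.* By (4.1), $L(\Sigma^-)/\gamma(C)=\prod_{k,l}(1-tA_l/B_k)^{-1}$. So by (6.1) we must show that the bracket is $M$.

The group $\widehat{F^\times}$ is a union of circles, one for each character of $\mathcal O^\times$. Each has mass $(1-t^2)^{-1}$, because $\mathcal O^\times$ has volume $1-t^2$.

On a circle of conductor exponent $n\ge1$, (2.3) shows that the integrand of $M$ is the constant $\prod_i(tA_i/B_i)^n=q^{-2n}$. The sum of these constants over all ramified circles is
$$(q-2)q^{-2}+\sum_{n\ge2}(q-1)^2q^{n-2}q^{-2n}=t^2-t^4-t^6.$$

On the unramified circle put $z=\mu(\varpi)q^{-1/4}$. The integrand is
$$R(z)=\prod_l\frac{(1-tA_lz)\bigl(1-t^2/(B_lz)\bigr)}{\bigl(1-t/(A_lz)\bigr)(1-B_lz)}.$$
Outside the circle $|z|=t^{1/2}$, its only poles are the simple poles $z=1/B_i$, and $R(\infty)=t^4$. Its mean value on that circle is therefore
$$t^4+\sum_i\bigl[(1-B_iz)R(z)\bigr]_{z=1/B_i}.$$
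The $i$th term here is $1-t^2$ times the $i$th term of the sum in (8.2). Add the ramified contribution and divide by $1-t^2$. The remaining terms give $(t^2-t^6)/(1-t^2)=t^2+t^4$. ∎

### 8.2. The dual side

By the Borel–Weil theorem, $\mathbb C[P]_n$ is dual to the irreducible representation of highest weight $n\theta_1$, where $\theta_1=\frac12(1,\dots,1)$. That representation is self-dual, since $-1\in W$. Weyl's formula gives its character as
$$\sum_{w\in W}\frac{\sigma^{nw\theta_1}}{\prod_{\alpha>0}(1-\sigma^{-w\alpha})}.$$

Sum first over the stabilizer $\mathfrak S_6$ of $\theta_1$. By Weyl's formula for the trivial representation of $\mathrm{GL}_6$, this removes the roots $\epsilon_m-\epsilon_{m'}$ from the denominator. The fifteen roots $\epsilon_m+\epsilon_{m'}$ remain, and they are exactly the roots $\alpha$ with $\theta_1-\alpha\in\Sigma$.

For $\lambda,\lambda'\in\Sigma$, write $\lambda'\sim\lambda$ if $\lambda'-\lambda$ is a root. Summing over $n$, we get
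$$\sum_nt^n\,\mathrm{Tr}(\sigma,\mathbb C[P]_n)=\sum_{\lambda\in\Sigma}\frac{p_\lambda(\sigma)}{1-t\sigma^\lambda},\qquad p_\lambda(\sigma)=\prod_{\lambda'\sim\lambda}\frac1{1-\sigma^{\lambda'-\lambda}}.\tag{8.3}$$

### 8.3. Comparison by partial fractions

Fix $\sigma$, and regard (8.2) as a rational function $Z(t,\sigma)$ of an indeterminate $t$. It is $O(t^{-10})$ at infinity. Its poles are at most simple and lie among the $32$ points $t=\sigma^{-\lambda}$. Hence
$$Z(t,\sigma)=\sum_{\lambda\in\Sigma}\frac{\rho_\lambda(\sigma)}{1-t\sigma^\lambda}$$
for certain numbers $\rho_\lambda(\sigma)$. We must show that $\rho_\lambda=p_\lambda$.

Let $\lambda=b_i-a_j$. Only the $i$th summand of (8.2) contributes to the pole at $t=A_j/B_i$. Its numerator factors $1-tA_l/B_i$ cancel the four factors with $k=i$ in the outer denominator. At the pole we also have $1-t^2B_i/B_k=1-tA_j/B_k$, which cancels the three factors with $k\ne i$ and $l=j$. What remains is
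$$\rho_\lambda(\sigma)^{-1}=\prod_{k\ne i}\Bigl(1-\frac{B_k}{B_i}\Bigr)\prod_{l\ne j}\Bigl(1-\frac{A_j}{A_l}\Bigr)\prod_{k\ne i,\ l\ne j}\Bigl(1-\frac{A_jA_l}{B_iB_k}\Bigr).$$
These $3+3+9$ factors are $1-\sigma^{\lambda'-\lambda}$ for
$$\lambda'=b_k-a_j,\qquad \lambda'=b_i-a_l,\qquad \lambda'=a_l-b_k.$$
Each $\lambda'-\lambda$ is a root. In the last case this holds because $a_j+a_l\in\{\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3\}$ and $b_i+b_k\in\{\pm\epsilon_4,\pm\epsilon_5,\pm\epsilon_6\}$. So these are the fifteen weights $\lambda'\sim\lambda$, and $\rho_\lambda=p_\lambda$.

The other sixteen weights are the negatives of these. By (8.1) for the fields $\mathbb Q_p$, the equality $Z(t,\sigma^{-1})=Z(t,\sigma)$ holds at infinitely many values of $t$, hence identically. Therefore
$$\rho_{-\lambda}(\sigma)=\rho_\lambda(\sigma^{-1})=p_\lambda(\sigma^{-1})=p_{-\lambda}(\sigma).$$
Thus $Z$ equals (8.3), and (8.1) gives the theorem. ∎
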